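\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Th}{\mathcal{T}_h}
\newcommand{\Hc}{\mathring{H}^\ast\Lambda^{k+1}(\Omega)}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Guaranteed lower eigenvalue bounds in FEEC]{Guaranteed lower eigenvalue
bounds\\ in finite element exterior calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
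We give a direct method for computing guaranteed lower bounds on the
eigenvalues of the Maxwell operator and, more generally, of the
Hodge--Laplace operator on $k$-forms in $\mathbb{R}^n$. The bounds come
from a single matrix eigenvalue problem, whose only analytic constants
are given by local formulas independent of the polynomial degree. They
hold on every simplicial mesh of a Lipschitz polyhedron, with arbitrary
topology and bounded measurable coefficients. For piecewise constant
coefficients, we prove that they converge at the optimal rate for
elements of every order. The construction combines a domain
decomposition of closed forms with local postprocessing in the
Hodge-dual complex.
\end{abstract}

\maketitle

\section{Introduction}

The resonances of an electromagnetic cavity are usually computed with
N\'ed\'elec elements, and finite element exterior calculus (FEEC) shows
that such approximations converge for every form degree $k$ and
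dimension $n$ \cite{AFW06,AFW10,Boffi}. This theory does not say, on a
given mesh, whether a computed eigenvalue is too large or whether an
eigenvalue has been missed. For the scalar Laplacian, these questions are
answered by \emph{direct} methods, in which one matrix eigenvalue problem
with explicit local constants yields guaranteed lower bounds of optimal
order \cite{CG,CZZ,CEP}. To our knowledge, no such method is known for
$0<k<n-1$, which includes Maxwell's equations in $\mathbb{R}^3$. The scalar
methods rely on the Poincar\'e inequality on a single element. For
$k$-forms this fails, even if both $\dd u$ and $\delta u$ are controlled,
since each element carries an infinite-dimensional space of forms with
$\dd u=0$ and $\delta u=0$.

In this paper, we construct a direct method for all $k$ and $n$. We add a
computable quadratic form, measuring the residual of a local
postprocessing, to the usual discrete solution operator. The eigenvalues
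of the sum give numbers $\Lambda_j^-$ with two properties.
\begin{enumerate}
\item The $j$th positive eigenvalue satisfies $\Lambda_j^-\le\lambda_j$, on
  every mesh and with no prior information about the spectrum
  (Theorem~\ref{thm:lower}).
\item Under shape-regular refinement, $\lambda_j-\Lambda_j^-$ is bounded by a
  multiple of the squared best approximation error of the eigenspace
  belonging to $\lambda_j$ (Theorem~\ref{thm:rate}).
\end{enumerate}
No elliptic regularity constant or regular decomposition enters the bounds.

Our construction resembles the hybridization framework of Awanou, Fabien,
Guzm\'an, and Stern \cite{AFGS}, which concerns source problems. There,
local solvers eliminate all but a few globally coupled unknowns, and
$\dd u$ is approximated a second time by local problems in the Hodge-dual
complex. Our method has two analogous steps. First, we eliminate the
\emph{infinite-dimensional} part of a closed form by local solvers on
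stars of simplices, leaving a Whitney form. This replaces the elementwise
Poincar\'e inequality. Second, we drive the dual local problems by
single-valued normal traces, so that their output is conforming. It can
then be used to bound the effect of the eliminated part on the spectrum.

\subsection{Why lower bounds?}
Upper bounds follow from the Rayleigh--Ritz principle
(Proposition~\ref{prop:upper}). Lower bounds are needed for several tasks.
\begin{itemize}
\item \emph{Counting resonances}: they certify that a list of computed
  eigenvalues is complete.
\item \emph{Poincar\'e constants}: a lower bound on $\lambda_1$ is an upper
  bound on the constant in the Poincar\'e inequality for $\dd$.
\item \emph{Time-harmonic problems}: the stability constant at a given
  frequency is determined by the distance to the spectrum.
\end{itemize}

Guaranteed lower bounds for the scalar Laplacian were obtained by Liu and
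Oishi \cite{LO} with conforming elements, and by Carstensen and Gedicke
\cite{CG} with nonconforming ones. Hybrid methods were later given by
Carstensen, Zhai, and Zhang \cite{CZZ} and, at arbitrary order, by
Carstensen, Ern, and Puttkammer \cite{CEP}. As in that work, our bound is
the minimum of a discrete eigenvalue and a threshold of order $h^{-2}$.

The closest result for Maxwell's equations is due to Gallistl and
Olkhovskiy \cite{GO}, who extend the method of \cite{LO} for $n=2,3$.
Their bound is $\lambda_{j,h}/(1+M_h^2\lambda_{j,h})$, where $M_h$ bounds the
worst-case Galerkin error. It is computed from an auxiliary eigenvalue
problem and from stability constants of the Falk--Winther projection
\cite{FW}. Because $M_h$ is a worst case over all data, a bound of this
type cannot converge faster than $h^2$ at fixed degree, and singularities
slow it down even when the eigenfunction in question is smooth. The
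Zimmermann--Mertins enclosures \cite{ZM} used by Barrenechea, Boulton, and
Boussa\"id \cite{BBB} are of high order, but certifying the index of an
enclosed eigenvalue requires a separate lower bound. Computable
Poincar\'e constants for convex domains and shellable triangulations
appear in \cite{CLV}. For recent developments of the framework of
\cite{AFGS}, see \cite{RSX}.

Several of our tools are classical. The algebra of Section~\ref{sec:dd} is
Weil's proof of the de~Rham theorem \cite{Weil}, written with Whitney
forms. It has been used for eigenvalue estimates on manifolds
\cite{McG,Man} and for commuting projections \cite{FW}. Comparing primal
and dual fields is the hypercircle principle, cf.~\cite{BS}, and
moment-preserving averaging is used, for instance, in \cite{VZ}.

\subsection{Organization of the paper}
\begin{itemize}
\item Section~\ref{sec:background} states the eigenvalue problem and its
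  discretization.
\item Section~\ref{sec:dd} decomposes closed forms, with explicit constants.
\item Section~\ref{sec:bounds} defines the postprocessing and proves the
  guaranteed bounds.
\item Section~\ref{sec:error} proves that the bounds have optimal order.
\item Section~\ref{sec:3d} specializes to Maxwell's equations and gives
  simpler constants in that case.
\item Section~\ref{sec:view} describes what remains to be done.
\end{itemize}

\section{Background: the eigenvalue problem and its discretization}
\label{sec:background}

\subsection{Differential forms and traces}
Let $\Omega\subset\mathbb{R}^n$, $n\ge2$, be a bounded polyhedral domain whose
boundary is locally a Lipschitz graph, and fix $0\le k\le n-1$. We use the
notation of \cite{AFGS}. Thus $(\cdot,\cdot)$ is the $L^2$ inner product on
$\Omega$, the space $V\coloneqq H\Lambda^k(\Omega)$ consists of the $L^2$ forms
$v$ with $\dd v\in L^2$, and $\Hc$ is the domain of the adjoint $\delta$ of
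$\dd$, so that
\begin{equation}\label{eq:adj}
(\dd v,\rho)=(v,\delta\rho),\qquad \forall v\in V,\ \rho\in\Hc .
\end{equation}
Let $\Th$ be a conforming simplicial mesh of $\Omega$, with element
diameters $h_K$ and $h\coloneqq\max h_K$. Tangential and normal traces on an
element satisfy
\begin{equation}\label{eq:ibp}
\langle v^{\mathrm{tan}},\rho^{\mathrm{nor}}\rangle_{\partial K}
=(\dd v,\rho)_K-(v,\delta\rho)_K .
\end{equation}
A piecewise polynomial form lies in $\Hc$ exactly when its normal traces
cancel on interior facets and vanish on $\partial\Omega$,
cf.~\cite[Section~3.1]{AFGS}.

\subsection{The eigenvalue problem}
Let $\alpha$ and $\beta$ be bounded, measurable, symmetric, uniformly positive
definite coefficients acting on $(k+1)$-forms and $k$-forms, respectively.
Write $\nm{w}_\alpha^2\coloneqq(\alpha w,w)$ and
$\nm{v}_\beta^2\coloneqq(\beta v,v)$, adding a subscript for the norm on a
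subset. On a set $S$, let $\alpha_S^->0$ be a lower bound for $\alpha$ and
$\beta_S^+$ an upper bound for $\beta$. We seek $\lambda>0$ and $0\neq u\in V$
such that
\begin{equation}\label{eq:evp}
(\alpha\,\dd u,\dd v)=\lambda(\beta u,v),\qquad\forall v\in V .
\end{equation}
Let $\mathfrak{Z}\subset V$ be the kernel of $\dd$, and let $P$ be the
$\beta$-orthogonal projection onto its complement $\mathfrak{Z}^\perp$. By the
compactness theorem of Picard \cite{Picard}, $\dd V$ is closed and
$\dd u\mapsto Pu$ is compact in $L^2$. The positive eigenvalues therefore
form a sequence $\lambda_1\le\lambda_2\le\cdots\to\infty$, given by the min--max
principle on $V\cap\mathfrak{Z}^\perp$.

\begin{remark}
For $\alpha=\beta=1$, the positive spectrum of the Hodge--Laplace operator on
$k$-forms is the union of the spectra \eqref{eq:evp} in degrees $k$ and
$k-1$. Essential boundary conditions are covered as well, since the Hodge
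star turns them into natural ones.
\end{remark}

\subsection{Finite element spaces}
Fix $r\ge0$, and let $V_h$ be $\mathcal{P}_{r+1}^-\Lambda^k(\Th)$ or
$\mathcal{P}_{r+1}\Lambda^k(\Th)$. Then $V_h$ contains the Whitney $k$-forms, and
$\dd V_h$ consists of piecewise polynomials of degree at most $r$. These
spaces admit projections $\pi_h$ commuting with $\dd$. On shape-regular
families of meshes, the $\pi_h$ are uniformly bounded in $L^2$ and converge
strongly to the identity \cite{CW,AFW10}.

Let $\mathfrak{Z}_h\coloneqq\mathfrak{Z}\cap V_h$, and let $X_h$ be its
$\beta$-orthogonal complement in $V_h$. The discrete solution operator
$T_h\colon X_h\to X_h$ is defined by
\begin{equation}\label{eq:Th}
(\alpha\,\dd T_hf,\dd v)=(\beta f,v),\qquad\forall v\in V_h .
\end{equation}
Its eigenvalues are $1/\lambda_{j,h}$, where
$\lambda_{1,h}\le\lambda_{2,h}\le\cdots$ are the usual discrete eigenvalues.

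\section{Domain decomposition of closed forms}
\label{sec:dd}

This section shows that a closed $(k+1)$-form equals a Whitney form plus the
derivative of a form of relative size $O(h)$. The size is recorded as
follows.

\begin{definition}\label{def:valid}
Positive numbers $(\kappa_K)_{K\in\Th}$ are \emph{valid weights} if there is a
linear map $w\mapsto\psi$, from closed forms in $L^2\Lambda^{k+1}(\Omega)$ to
$V$, such that $w-\dd\psi$ is a Whitney form and
\begin{equation}\label{eq:valid}
\sum_{K\in\Th}\kappa_K^{-2}\nm{\psi}_{\beta,K}^2\le\nm{w}_\alpha^2 .
\end{equation}
\end{definition}

The polynomial degree $r$ plays no role in this definition.

\subsection{Local solvers on stars}
For a simplex $\sigma$ of the mesh, of any dimension, the \emph{star}
$\omega_\sigma$ is the interior of the union of the closed elements containing
$\sigma$. The operator in the next lemma is that of Iwaniec and Lutoborski
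\cite{IL}.

\begin{lemma}\label{lem:star}
Each $\omega_\sigma$ is star-shaped with respect to a ball $B_\sigma$, which can
be found by linear programming. On a shape-regular family of meshes,
$\diam B_\sigma$ may be taken comparable to $\diam\omega_\sigma$. For $\ell\ge1$,
every closed $w\in L^2\Lambda^\ell(\omega_\sigma)$ has a potential $Hw$, linear in
$w$, with
\begin{equation}\label{eq:csigma}
\nm{Hw}_{\omega_\sigma}\le\frac{\diam\omega_\sigma}{\ell}
\Bigl(1+\bigl(|\omega_\sigma|/|B_\sigma|\bigr)^{1/n}\Bigr)^{n/2}\nm{w}_{\omega_\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
The boundary of $\omega_\sigma$ consists of facets $F$ of elements
$K\supset\sigma$ of two kinds: those not containing $\sigma$, and those
containing $\sigma$ and lying in $\partial\Omega$. Each determines an open
half-space, bounded by the hyperplane of $F$ and containing the interior of
$K$. Let $N$ be the intersection of these half-spaces. A generic segment
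from a point of $\omega_\sigma$ to $y\in N$ cannot leave the star, because it
would leave one of the half-spaces and never return. By density, and since
$N$ is open, $\omega_\sigma$ is star-shaped with respect to every $y\in N$.
We take $B_\sigma$ to be a largest ball in $N$.

To see that $N$ is nonempty, let $b$ be the barycenter of $\sigma$. Its
distance from a hyperplane of the first kind is at least $1/(n+1)$ times the
corresponding height of $K$. If $b\in\partial\Omega$, the Lipschitz graph
property gives a unit vector $e$ whose inner product with the inward normal
of every facet of the second kind is at least some $c_\Omega>0$. Otherwise,
set $e=0$. Then $b+te\in N$ for small $t>0$. On shape-regular meshes we can
take $t$ comparable to $\diam\omega_\sigma$, and $N$ contains a ball of
comparable radius about this point.

Now define
\[
Hw(x)\coloneqq\frac1{|B_\sigma|}\int_{B_\sigma}\int_0^1
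t^{\ell-1}\iota_{x-y}\,w\bigl(y+t(x-y)\bigr)\,\dd t\,\dd y .
\]
Put $q\coloneqq(|\omega_\sigma|/|B_\sigma|)^{1/n}$. Integrating first in $x$, or
first in $y$, gives
\[
\frac1{|B_\sigma|}\int_{\omega_\sigma}\int_{B_\sigma}\bigl|w(y+t(x-y))\bigr|^2\,\dd y\,\dd x
\le\min\Bigl\{\frac1t,\frac q{1-t}\Bigr\}^n\nm{w}_{\omega_\sigma}^2
\le(1+q)^n\nm{w}_{\omega_\sigma}^2 .
\]
Minkowski's inequality in $t$ and Jensen's inequality in $y$ yield
\eqref{eq:csigma}. For smooth closed $w$, the identity $\dd Hw=w$ is an
average of the classical Poincar\'e formula. Dilating about the center of
$B_\sigma$ and mollifying shows that forms smooth up to the boundary are
dense in $H\Lambda(\omega_\sigma)$, and that smooth closed forms are dense among
closed ones. The identity therefore holds for all closed $w$.
\end{proof}

\subsection{Condensation onto Whitney forms}
Order the vertices of the mesh, and let $\phi_a$ be the hat function at the
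vertex $a$. For $\sigma=[a_0,\dots,a_j]$, let $\sigma_i$ be the face omitting
$a_i$. The Whitney form
\[
\phi_\sigma\coloneqq j!\sum_{i=0}^j(-1)^i\phi_{a_i}\,
\dd\phi_{a_0}\wedge\cdots\wedge\widehat{\dd\phi_{a_i}}\wedge\cdots\wedge\dd\phi_{a_j}
\]
is supported in $\overline{\omega}_\sigma$, and
$\dd\phi_\sigma=\sum(-1)^i\phi_\tau$, summed over the pairs $(\tau,i)$ with
$\tau_i=\sigma$.

Given a closed $(k+1)$-form $w$, we first solve a local problem on each vertex
star. We then solve for the mismatch of these solutions on each edge star,
and so on. That is, we choose $\psi_\sigma\in H\Lambda^{k-j}(\omega_\sigma)$, for
$j=\dim\sigma=0,\dots,k$, such that
\begin{equation}\label{eq:local}
\dd\psi_\sigma=w_\sigma,\qquad\text{where}\quad
w_a\coloneqq w|_{\omega_a},\qquad
w_\sigma\coloneqq\sum_{i=0}^j(-1)^i\psi_{\sigma_i}|_{\omega_\sigma}\quad(j\ge1).
\end{equation}
Each $w_\sigma$ is closed, because the terms of $\sum_i(-1)^iw_{\sigma_i}$
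cancel in pairs. Hence the local problems are solvable by
Lemma~\ref{lem:star}. For $\dim\sigma=k+1$, the same formula defines a closed
$0$-form $w_\sigma$, which is a constant. These constants are the only data
not eliminated by the local solvers.

\begin{lemma}\label{lem:zigzag}
For any solutions of \eqref{eq:local}, let
$U_j\coloneqq\sum_{\dim\sigma=j}\phi_\sigma\wedge\psi_\sigma$. Then $U_j\in V$, and
there are signs, depending only on $j$, such that
$\psi\coloneqq\sum_{j=0}^k\pm U_j$ satisfies
\[
w-\dd\psi=\pm\sum_{\dim\sigma=k+1}w_\sigma\phi_\sigma .
\]
\end{lemma}

\begin{proof}
If $\psi_\sigma$ is smooth up to the boundary, then
$\phi_\sigma\wedge\psi_\sigma$, extended by zero, lies in $V$ and obeys the Leibniz
rule. The same holds in general by density, since $\phi_\sigma$ and
$\dd\phi_\sigma$ are bounded. Put
$G_j\coloneqq\sum_{\dim\sigma=j}\phi_\sigma\wedge w_\sigma$. Then $G_0=w$, and the
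formula for $\dd\phi_\sigma$ gives
\[
\dd U_j=\sum_{\dim\sigma=j}\dd\phi_\sigma\wedge\psi_\sigma+(-1)^jG_j
=G_{j+1}+(-1)^jG_j .
\]
Thus $G_j=(-1)^j(\dd U_j-G_{j+1})$. Apply this for $j=0,\dots,k$.
\end{proof}

For $j=\dim\sigma\le k$, let $c_\sigma$ be the constant in \eqref{eq:csigma} with
$\ell=k+1-j$. Any sharper bound on the norm of a linear local solver may be
used instead. Define
\[
b_a^2\coloneqq\frac{(n+1)c_a^2}{\alpha_{\omega_a}^-},\qquad
b_\sigma^2\coloneqq(n+1-j)\,c_\sigma^2\sum_{i=0}^jb_{\sigma_i}^2,\qquad
M_{\sigma,K}\coloneqq j!\max_i\prod_{l\ne i}\bigl|\dd\phi_{a_l}|_K\bigr| ,
\]
where the second formula applies for $j\ge1$, and $M_{a,K}=1$.

\begin{theorem}\label{thm:dd}
On every mesh, the weights given by
\begin{equation}\label{eq:kappa}
\kappa_K^2\coloneqq(k+1)\,\beta_K^+\sum_{\sigma\subset K,\ \dim\sigma\le k}
M_{\sigma,K}^2\,b_\sigma^2
\end{equation}
are valid. On a shape-regular family, they satisfy $\kappa_K\le Ch_K$.
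\end{theorem}

\begin{proof}
Solve \eqref{eq:local} with the local solvers of norm at most $c_\sigma$, and
take $\psi$ from Lemma~\ref{lem:zigzag}. We claim that
\begin{equation}\label{eq:levels}
\sum_{\dim\sigma=j}b_\sigma^{-2}\nm{\psi_\sigma}_{\omega_\sigma}^2\le\nm{w}_\alpha^2,
\qquad j=0,\dots,k .
\end{equation}
For $j=0$, this holds because each element lies in $n+1$ vertex stars. For
$j\ge1$, Cauchy--Schwarz gives
\[
b_\sigma^{-2}\nm{\psi_\sigma}_{\omega_\sigma}^2\le\frac1{n+1-j}\sum_{i=0}^j
b_{\sigma_i}^{-2}\nm{\psi_{\sigma_i}}_{\omega_\sigma}^2 .
\]
Within an element, each $(j-1)$-face lies in exactly $n+1-j$ faces of
dimension $j$. Summing over $\sigma$ therefore proves \eqref{eq:levels} by
induction.

On $K$, we have $|\phi_\sigma\wedge\xi|\le M_{\sigma,K}|\xi|$ for every form $\xi$,
since the hat functions are nonnegative and sum to one. Hence
\[
\nm{\psi}_{\beta,K}^2\le\frac{\kappa_K^2}{k+1}
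\sum_{\sigma\subset K,\ \dim\sigma\le k}b_\sigma^{-2}\nm{\psi_\sigma}_K^2 ,
\]
and \eqref{eq:valid} follows from \eqref{eq:levels}. On shape-regular meshes,
$c_\sigma\le Ch_K$ for $\sigma\subset K$. It follows that $b_\sigma\le Ch_K^{j+1}$,
while $M_{\sigma,K}\le Ch_K^{-j}$.
\end{proof}

\section{Postprocessing and guaranteed bounds}
\label{sec:bounds}

From now on, we fix valid weights and put $\kappa\coloneqq\max_K\kappa_K$.

\subsection{The postprocessing procedure}
We need a second approximation of $\alpha\,\dd T_hf$, conforming in the dual
complex.

\begin{definition}
A linear map $f\mapsto\rho^\ast$ from $X_h$ to $\Hc$ is an \emph{admissible
postprocessing} if
\begin{equation}\label{eq:adm}
(\rho^\ast,\dd v)=(\beta f,v),\qquad\forall v\in V_h .
\end{equation}
\end{definition}

We do not ask that $\delta\rho^\ast=\beta f$. That is usually impossible, since
$f$ is orthogonal only to $\mathfrak{Z}_h$ and not to $\mathfrak{Z}$.

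\begin{example}[local postprocessing]\label{ex:pp}
On each element, take the Hodge-dual space
$W_h^\ast(K)\coloneqq\star^{-1}\mathcal{P}_{r+k+2}^-\Lambda^{n-k-1}(K)$, which
contains $\mathcal{P}_r\Lambda^{k+1}(K)$. Its canonical degrees of freedom on the
proper subsimplices of $K$ determine the normal trace. The interior ones are
the moments against $\mathcal{P}_r\Lambda^{k+1}(K)$ \cite[Section~4.6]{AFW06}.
Let $Y_h\coloneqq\Hc\cap\prod_KW_h^\ast(K)$.

Let $\rho_h$ be the elementwise $L^2$ projection of $\alpha\,\dd T_hf$ onto
$\mathcal{P}_r\Lambda^{k+1}(K)$. Define a single-valued trace
$\widehat\rho^{\,\mathrm{nor}}$ by averaging each trace degree of freedom of
$\rho_h$ over the elements that share it, and by setting those on
$\partial\Omega$ to zero. On each $K$, find $\rho^\ast\in W_h^\ast(K)$ such that
\begin{equation}\label{eq:pp}
(\rho^\ast)^{\mathrm{nor}}=\widehat\rho^{\,\mathrm{nor}}\ \text{ on }\partial K,\qquad
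(\rho^\ast-\rho_h,q)_K=0,\quad\forall q\in\mathcal{P}_r\Lambda^{k+1}(K).
\end{equation}
Then $\rho^\ast\in Y_h$. Taking $q=\dd v|_K$ and using \eqref{eq:Th} gives
\eqref{eq:adm}.
\end{example}

\subsection{Lower bounds}
Given an admissible postprocessing, define quadratic forms on $X_h$ by
\begin{align*}
\eta(f)^2&\coloneqq\nm{\alpha^{-1}\rho^\ast-\dd T_hf}_\alpha^2
+\sum_{K\in\Th}\kappa_K^2\nm{f-\beta^{-1}\delta\rho^\ast}_{\beta,K}^2,\\
Q(f)&\coloneqq(\beta T_hf,f)+3\eta(f)^2 .
\end{align*}
Let $\nu_1\ge\nu_2\ge\cdots>0$ be the eigenvalues of $Q$ with respect to
$\nm{\cdot}_\beta^2$. Without the term $3\eta^2$, they would be the numbers
$1/\lambda_{j,h}$.

\begin{theorem}\label{thm:lower}
For every mesh, every degree $r$, and every $j\le\dim X_h$, we have
\[
\lambda_j\ge\Lambda_j^-\coloneqq\min\Bigl\{\frac1{\nu_j},\ \frac1{3\kappa^2}\Bigr\}.
\]
\end{theorem}

\begin{proof}
Let $u$ belong to the span of the first $j$ eigenfunctions of
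\eqref{eq:evp}. We replace $u$ by a form with the same derivative that is
close to $V_h$. Split
\[
\dd u=w_h+w^\perp,\qquad w_h\in\dd V_h,\qquad w^\perp\perp_\alpha\dd V_h ,
\]
and let $\psi$ be the form that Definition~\ref{def:valid} assigns to
$w^\perp$. The Whitney form $w^\perp-\dd\psi$ lies in $\dd V$. Applying the
lowest-order commuting projection shows that it lies in $\dd V_h$. Hence there
is a unique $v_h\in V_h$ such that $v\coloneqq v_h+\psi$ satisfies
\[
\dd v=\dd u,\qquad v\perp_\beta\mathfrak{Z}_h .
\]
Let $f$ be the $\beta$-orthogonal projection of $v$ onto $V_h$. Then
$f\in X_h$, and $u\mapsto f$ is linear. By counting dimensions, we can choose
$u\neq0$ so that $f$ is orthogonal to the first $j-1$ eigenvectors of $Q$.
For this choice, $Q(f)\le\nu_j\nm{f}_\beta^2$.

We have $u=Pv$, and $v-f$ is the component of $\psi$ orthogonal to $V_h$.
Therefore, by \eqref{eq:valid},
\begin{equation}\label{eq:step1}
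\nm{u}_\beta^2\le\nm{v}_\beta^2\le\nm{f}_\beta^2+\nm{\psi}_\beta^2
\le\nm{f}_\beta^2+\kappa^2\nm{w^\perp}_\alpha^2 .
\end{equation}
To estimate $f$, note that $(\beta f-\delta\rho^\ast,v_h)=0$ by \eqref{eq:adj}
and \eqref{eq:adm}, so
\[
\nm{f}_\beta^2=(\beta f,v)=(\rho^\ast,\dd u)+(\beta f-\delta\rho^\ast,\psi).
\]
By \eqref{eq:Th} and \eqref{eq:adm}, we have
$(\rho^\ast,w_h)=(\alpha\,\dd T_hf,w_h)$. Also $(\alpha\,\dd T_hf,w^\perp)=0$.
Consequently,
\[
\nm{f}_\beta^2=(\alpha\,\dd T_hf,w_h)+(\rho^\ast-\alpha\,\dd T_hf,w^\perp)
+(\beta f-\delta\rho^\ast,\psi).
\]
By Cauchy--Schwarz and \eqref{eq:valid}, the last two terms sum to at most
$\sqrt2\,\eta(f)\nm{w^\perp}_\alpha$. Since
$\nm{\dd T_hf}_\alpha^2=(\beta T_hf,f)$, another application of Cauchy--Schwarz
gives
\[
\nm{f}_\beta^2\le Q(f)^{1/2}
\bigl(\nm{w_h}_\alpha^2+\tfrac23\nm{w^\perp}_\alpha^2\bigr)^{1/2},
\qquad\text{so}\qquad
\nm{f}_\beta^2\le\nu_j\bigl(\nm{w_h}_\alpha^2+\tfrac23\nm{w^\perp}_\alpha^2\bigr).
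\]
Substituting into \eqref{eq:step1}, with $t\coloneqq\max\{\nu_j,3\kappa^2\}$, we
obtain
\[
\nm{u}_\beta^2\le t\bigl(\nm{w_h}_\alpha^2+\nm{w^\perp}_\alpha^2\bigr)
=t\nm{\dd u}_\alpha^2\le t\lambda_j\nm{u}_\beta^2 .
\]
Hence $\lambda_j\ge1/t$.
\end{proof}

\begin{remark}
Any single-valued trace depending linearly on $f$ may be used in
\eqref{eq:pp}. The best one minimizes $\eta(f)$. Because the interior
unknowns are eliminated by \eqref{eq:pp}, this minimization is a statically
condensed problem on the skeleton. It can only increase $\Lambda_j^-$, so the
estimates of Section~\ref{sec:error} hold for it too.
\end{remark}

\subsection{Enclosures}
For completeness, we record matching upper bounds, which are a form of the
Rayleigh--Ritz principle. Let $\Pi_h^\ast$ be the $\beta$-orthogonal projection
onto $\beta^{-1}\delta Y_h$.

\begin{proposition}\label{prop:upper}
For $j\le\dim X_h$, we have
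\[
\lambda_j\le\Lambda_j^+\coloneqq\min_{\substack{U\subset X_h\\ \dim U=j}}\
\sup_{0\ne v\in U}\frac{\nm{\dd v}_\alpha^2}{\nm{\Pi_h^\ast v}_\beta^2}\in(0,\infty].
\]
\end{proposition}

\begin{proof}
By \eqref{eq:adj}, $\beta^{-1}\delta Y_h\subset\mathfrak{Z}^\perp$, so
$\nm{\Pi_h^\ast v}_\beta\le\nm{Pv}_\beta$. Since $\dd Pv=\dd v$, the projection $P$
is injective on $X_h$. Apply the min--max principle to $PU$.
\end{proof}

The spectral theorem now gives the applications mentioned in the
introduction.

\begin{corollary}
Every $u\in V$ satisfies $\nm{Pu}_\beta\le(\Lambda_1^-)^{-1/2}\nm{\dd u}_\alpha$.
If $\Lambda_j^+<s<\Lambda_{j+1}^-$, then \eqref{eq:evp} has exactly $j$ eigenvalues
in $(0,s]$. In that case, for every $g\in L^2\Lambda^k(\Omega)$, the problem
$(\alpha\,\dd u,\dd v)-s(\beta u,v)=(\beta g,v)$, $\forall v\in V$, has a unique
solution, and
\[
\nm{u}_\beta\le\frac{\nm{g}_\beta}{\min\{s-\Lambda_j^+,\ \Lambda_{j+1}^--s\}} .
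\]
\end{corollary}

\section{Error estimates}
\label{sec:error}

In this section, $\{\Th\}$ is a shape-regular family with $h\to0$, which need
not be quasi-uniform. We assume that the fixed coefficients $\alpha,\beta$ are
constant on each element, that $\kappa_K\lesssim h_K$ as in
Theorem~\ref{thm:dd}, and that $\rho^\ast$ is given by Example~\ref{ex:pp}.
Constants hidden in $\lesssim$ may depend on $\Omega$, the coefficients, $r$, the
shape regularity, and the eigenvalue under consideration.

We first compare $\eta$ with an arbitrary conforming dual field. The proof is
the usual bubble function argument, cf.~\cite{DH}.

\begin{lemma}\label{lem:eff}
For all $f\in X_h$ and $\rho\in\Hc$,
\[
\eta(f)\lesssim\nm{\rho-\alpha\,\dd T_hf}_\Omega+h\nm{\beta f-\delta\rho}_\Omega .
\]
\end{lemma}

\begin{proof}
Here $\rho_h=\alpha\,\dd T_hf$. Let $R\coloneqq\beta f-\delta\rho_h$ on each
element. For a facet $F$ of diameter $h_F$, let $J_F$ be the sum of the normal
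traces of $\rho_h$ from the one or two adjacent elements. The interior degrees
of freedom of $\rho^\ast-\rho_h$ vanish. The elements around a subsimplex
$\sigma$ are connected through facets containing $\sigma$, and one of these
facets lies in $\partial\Omega$ if $\sigma$ does. Hence each degree of freedom of
$\rho^\ast-\rho_h$ on $\sigma$ is a bounded combination of degrees of freedom of
the $J_F$ with $F\supset\sigma$. Scaling and an inverse inequality give
\[
\eta(f)^2\lesssim\sum_Fh_F\nm{J_F}_F^2+\sum_Kh_K^2\nm{R}_K^2 .
\]
For piecewise polynomial $v\in V$, \eqref{eq:adj} and \eqref{eq:ibp} imply
\[
(R,v)-\sum_F\langle v^{\mathrm{tan}},J_F\rangle_F
=(\beta f-\delta\rho,v)+(\rho-\rho_h,\dd v).
\]
Put $E_K\coloneqq\nm{\rho-\rho_h}_K+h_K\nm{\beta f-\delta\rho}_K$. Testing with
$v=R\prod_{a\in K}\phi_a$ gives $h_K\nm{R}_K\lesssim E_K$. Next, extend $J_F$ by
pulling it back under the orthogonal projection onto the hyperplane of $F$,
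and test with $v=J_F\prod_{a\in F}\phi_a$. Since
$\nm{v}_\Omega+h_F\nm{\dd v}_\Omega\lesssim h_F^{1/2}\nm{J_F}_F$, we get
$h_F^{1/2}\nm{J_F}_F\lesssim\sum_{K\supset F}(E_K+h_K\nm{R}_K)$. Square and sum.
\end{proof}

The next lemma shows that the added term creates no spurious eigenvalues. Its
first assertion is standard \cite{AFW10,Boffi}; we include the argument because
the second assertion uses it.

\begin{lemma}\label{lem:uniform}
As $h\to0$, we have $\lambda_{j,h}\to\lambda_j$ for each $j$, and
\[
\overline\eta_h\coloneqq\max\bigl\{\eta(f):f\in X_h,\ \nm{f}_\beta=1\bigr\}\to0 .
\]
\end{lemma}

\begin{proof}
For $f\in L^2\Lambda^k(\Omega)$, define $Df\in\dd V$ and $D_hf\in\dd V_h$ by
\[
(\alpha Df,\dd v)=(\beta Pf,v),\quad\forall v\in V,\qquad
(\alpha D_hf,\dd v)=(\beta f,v),\quad\forall v\in X_h .
\]
In the weighted norms, their positive singular values are $\lambda_j^{-1/2}$ and
$\lambda_{j,h}^{-1/2}$, respectively, and $D^\ast\dd v=Pv$. Since $D$ is compact,
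\[
\epsilon_h\coloneqq\nm{(I-\pi_h)D}+\nm{(I-\pi_h)D^\ast}\to0 .
\]
If $v\in X_h$, then $v-\pi_hPv$ lies in $\mathfrak{Z}_h$ and is therefore
$\beta$-orthogonal to $v-Pv$. It follows that
$\nm{v-Pv}_\beta\le\nm{(I-\pi_h)Pv}_\beta\le\epsilon_h\nm{\dd v}_\alpha$, and so
\[
\bigl(\alpha(D-D_h)f,\dd v\bigr)=(\beta f,Pv-v)\le\epsilon_h\nm{f}_\beta\nm{\dd v}_\alpha .
\]
This bounds the component of $(D-D_h)f$ in $\dd V_h$. The orthogonal component
has norm at most $\nm{(I-\pi_h)Df}_\alpha$, because $\pi_hDf\in\dd V_h$. Thus
$\nm{D-D_h}\le2\epsilon_h$, and the singular values converge.

For $f\in X_h$, we have $D_hf=\dd T_hf$. Moreover, $\rho\coloneqq\alpha Df$ lies in
$\Hc$, with $\delta\rho=\beta Pf$. Lemma~\ref{lem:eff} now gives
$\overline\eta_h\lesssim\epsilon_h+h$.
\end{proof}

Let $\lambda=\lambda_{j_0}=\cdots=\lambda_{j_1}$ be an eigenvalue of multiplicity
$j_1-j_0+1$, with eigenspace $E$. Its approximation errors in the primal and
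dual complexes are
\[
e_h\coloneqq\max_{u\in E,\ \nm{u}_\beta=1}\ \min_{v\in V_h}\nm{u-v}_{H\Lambda^k(\Omega)},
\qquad
e_h^\ast\coloneqq\max_{u\in E,\ \nm{u}_\beta=1}\nm{u-\Pi_h^\ast u}_\beta .
\]
Both tend to zero. For $e_h$, use $\pi_h$. For $e_h^\ast$, note that
$\beta u=\delta\rho$ with $\rho=\lambda^{-1}\alpha\,\dd u\in\Hc$, and that smooth
compactly supported forms are dense in this space.

\begin{theorem}\label{thm:rate}
For all sufficiently small $h$ and $j_0\le j\le j_1$,
\[
0\le\lambda-\Lambda_j^-\lesssim e_h^2,\qquad
0\le\Lambda_j^+-\lambda\lesssim e_h^2+(e_h^\ast)^2 .
\]
\end{theorem}

\begin{proof}
Let $E_h$ be the span of the eigenvectors of $T_h$ with indices
$j_0,\dots,j_1$. We begin with the classical estimates for $E_h$. Equip $V$ with
the inner product $(\alpha\,\dd u,\dd v)+(\beta u,v)$, let $S$ be the operator
representing $(\beta u,v)$, and let $\Pi_h$ be the orthogonal projection onto
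$V_h$. For $u\in E$, we have $Su=\mu u$ with $\mu=1/(1+\lambda)$, so
\[
(\Pi_hS-\mu)\Pi_hu=\Pi_hS(\Pi_hu-u).
\]
By Lemma~\ref{lem:uniform}, the spectrum of $\Pi_hS|_{V_h}$ on the complement of
$E_h$ stays away from $\mu$. Hence every unit vector of $E$ is within $O(e_h)$ of
$E_h$. The two spaces have equal dimension, so the converse holds as well: each
$f\in E_h$ with $\nm{f}_\beta=1$ satisfies
\begin{equation}\label{eq:gap}
\nm{f-u}_{H\Lambda^k(\Omega)}\lesssim e_h\quad\text{for some }u\in E .
\end{equation}
Taking $f$ to be a discrete eigenvector in the identity
\[
\nm{\dd f}_\alpha^2-\lambda\nm{f}_\beta^2
=\nm{\dd(f-u)}_\alpha^2-\lambda\nm{f-u}_\beta^2
\]
gives $|\lambda_{i,h}-\lambda|\lesssim e_h^2$ for $j_0\le i\le j_1$.

Now let $f$ and $u$ be as in \eqref{eq:gap}, and apply Lemma~\ref{lem:eff} with
$\rho=\lambda^{-1}\alpha\,\dd u$. Since $\delta\rho=\beta u$, this gives
\[
\eta(f)\lesssim\nm{\dd(T_hf-\lambda^{-1}f)}_\Omega+\nm{\dd(f-u)}_\Omega
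+h\nm{f-u}_\Omega\lesssim e_h .
\]
Any element of $X_h$ orthogonal to the first $j_0-1$ eigenvectors of $T_h$ has
the form $f+g$, where $f\in E_h$ and $g$ lies in the span of the eigenvectors
with index greater than $j_1$. As $\eta$ is a seminorm,
\[
Q(f+g)\le\bigl(\lambda_{j_0,h}^{-1}+Ce_h^2\bigr)\nm{f}_\beta^2
+\bigl(\lambda_{j_1+1,h}^{-1}+6\overline\eta_h^2\bigr)\nm{g}_\beta^2 .
\]
By Lemma~\ref{lem:uniform}, the first coefficient is the larger one for small
$h$. The min--max principle then yields
$\nu_j\le\nu_{j_0}\le\lambda^{-1}+Ce_h^2$. Since $\kappa\to0$, the first estimate
follows from this and Theorem~\ref{thm:lower}.

For the second estimate, let $\zeta(v)\coloneqq\nm{v-\Pi_h^\ast v}_\beta$, so that
$\nm{\Pi_h^\ast v}_\beta^2=\nm{v}_\beta^2-\zeta(v)^2$. By \eqref{eq:gap},
$\zeta(f)\lesssim(e_h+e_h^\ast)\nm{f}_\beta$ on $E_h$. Applying this to the
eigenvalues below $\lambda$ shows that $\zeta(g)=o(1)\nm{g}_\beta$ on the span of
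the first $j_0-1$ discrete eigenvectors. For such $f$ and $g$,
\[
\frac{\nm{\dd(f+g)}_\alpha^2}{\nm{\Pi_h^\ast(f+g)}_\beta^2}
\le\max\Bigl\{\frac{\lambda_{j_1,h}}{1-C(e_h+e_h^\ast)^2},\
\frac{\lambda_{j_0-1,h}}{1-o(1)}\Bigr\},
\]
where the second entry is absent if $j_0=1$. The first entry is the larger one
for small $h$, and it bounds $\Lambda_{j_1}^+\ge\Lambda_j^+$.
\end{proof}

In particular, if the forms in $E$ are smooth up to the boundary on each piece
of a fixed partition resolved by the meshes, then
\[
\Lambda_j^-\le\lambda_j\le\Lambda_j^+,\qquad\Lambda_j^+-\Lambda_j^-=O(h^{2r+2}),
\]
however singular the other eigenfunctions may be. For singular eigenfunctions,
the lower bound inherits whatever rate a shape-regular graded mesh achieves for
$e_h^2$.

\section{Maxwell's equations in $n=3$ dimensions}
\label{sec:3d}

Take $n=3$, $k=1$, $\alpha=\varepsilon^{-1}$, and $\beta=\mu$, where $\varepsilon$ and
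$\mu$ now denote the permittivity and permeability. Then \eqref{eq:evp} reads
\[
(\varepsilon^{-1}\curl u,\curl v)=\lambda(\mu u,v),\qquad\forall v\in H(\curl;\Omega).
\]
This describes the magnetic field $u$ in a perfectly conducting cavity, at
angular frequency $\sqrt\lambda$. The space $V_h$ consists of N\'ed\'elec edge
elements. The postprocessed field $\rho^\ast$ is a first-kind edge element field
of degree $r+3$ with zero tangential trace, and it approximates a multiple of
the electric field. The form $\eta$ becomes
\[
\eta(f)^2=\nm{\rho^\ast-\varepsilon^{-1}\curl T_hf}_\varepsilon^2
+\sum_K\kappa_K^2\nm{f-\mu^{-1}\curl\rho^\ast}_{\mu,K}^2 .
\]

In this case, the vertex problems in \eqref{eq:local} can be solved element by
element, and the edge problems are scalar. This gives weights that do not
involve the balls $B_\sigma$. Let $g_K^2$ be the largest eigenvalue of
$\sum_{a\in K}\nabla\phi_a\nabla\phi_a^T$ on $K$. For an edge $e$, put
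\[
m_e\coloneqq\max_{K\supset e}\frac{h_K^2}{\alpha_K^-},\qquad
P_e^2\coloneqq\max_{K\supset e}\frac{h_K^2}{\pi^2}
+\frac{|\omega_e|}{\gamma_e}\sum_{K\supset e}\frac{h_K^2}{|K|},
\]
where $\gamma_e=15$ for boundary edges and $\gamma_e=60$ for interior edges.

\begin{proposition}
For $n=3$ and $k=1$, the weights given by
\[
\kappa_K^2\coloneqq2\beta_K^+\Bigl(\frac{2h_K^2}{3\alpha_K^-}
+\frac{64}{\pi^2}\,g_K^2\max_{e\subset K}P_e^2m_e\Bigr)
\]
are valid. On a shape-regular family, they satisfy $\kappa_K\le Ch_K$.
\end{proposition}

\begin{proof}
Let $w$ be divergence-free. On $\omega_a$, set
\[
\psi_a(x)\coloneqq\int_0^1t\,w\bigl(a+t(x-a)\bigr)\times(x-a)\,\dd t .
\]
In an element $K\ni a$, write $x=a+s(\xi-a)$, with $\xi$ in the opposite face and
$0<s<1$. The volume element is a constant multiple of $s^2\,\dd s\,\dd\xi$, we
have $\phi_a=1-s$, and
\[
s|\psi_a(s,\xi)|\le h_K\int_0^st\,|w(t,\xi)|\,\dd t .
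\]
The Volterra operator has norm $2/\pi$ on $L^2(0,1)$, and
$\int_0^1s(1-s)\,\dd s=1/6$. Using Cauchy--Schwarz for the second bound, we get
\begin{equation}\label{eq:radial}
\nm{\psi_a}_K^2\le\frac4{\pi^2}h_K^2\nm{w}_K^2,\qquad
\nm{\phi_a^{1/2}\psi_a}_K^2\le\frac16h_K^2\nm{w}_K^2 .
\end{equation}
The identity $\curl\psi_a=w$ is classical for smooth $w$, and it extends by
\eqref{eq:radial} and density. By convexity, $U_0=\sum_a\phi_a\psi_a$ satisfies
$\nm{U_0}_K^2\le\frac23h_K^2\nm{w}_K^2$.

For $e=[a,b]$, let $\psi_e$ be the function of mean zero on $\omega_e$ with
$\nabla\psi_e=\psi_b-\psi_a$. We claim that
$\nm{\psi_e}_{\omega_e}\le P_e\nm{\nabla\psi_e}_{\omega_e}$; the argument is a
familiar one, cf.~\cite{VV}. If $F$ is the face of $K$ opposite a vertex $c$,
the divergence theorem shows that the means of $\psi_e$ on $F$ and on $K$ differ
by $(3|K|)^{-1}\int_K(x-c)\cdot\nabla\psi_e$. Since
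$\nm{x-c}_K^2\le\frac35h_K^2|K|$, this is at most
\[
d_K\coloneqq h_K(15|K|)^{-1/2}\nm{\nabla\psi_e}_K
\]
in absolute value. The elements around $e$ form a chain, so their means lie in
an interval of length $2\sum_Kd_K$. For an interior edge they form a cycle, and
the length can be halved. Subtract the midpoint of this interval from $\psi_e$,
which does not decrease its norm. The claim follows from Cauchy--Schwarz and the
Payne--Weinberger inequality on each $K$, whose constant is $h_K/\pi$
\cite{PW,Beb}.

By \eqref{eq:radial},
\[
\sum_{[a,b]\subset K}\nm{\psi_b-\psi_a}_K^2\le4\sum_{a\in K}\nm{\psi_a}_K^2
\le\frac{64}{\pi^2}h_K^2\nm{w}_K^2 ,
\]
and therefore
$\sum_e(P_e^2m_e)^{-1}\nm{\psi_e}_{\omega_e}^2\le\frac{64}{\pi^2}\nm{w}_\alpha^2$.
On $K$, arrange the $\psi_e$ into an antisymmetric $4\times4$ matrix $\Psi$, so
that $U_1=\sum_{a,b}\phi_a\Psi_{ab}\nabla\phi_b$. The singular values of $\Psi$
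come in pairs, so its squared spectral norm is at most
$\sum_{e\subset K}\psi_e^2$. Since $\sum_a\phi_a^2\le1$, we obtain
$|U_1|^2\le g_K^2\sum_{e\subset K}\psi_e^2$. Combining the bounds for $U_0$ and
$U_1$ by Cauchy--Schwarz, the form $\psi$ of Lemma~\ref{lem:zigzag} satisfies
\[
\kappa_K^{-2}\nm{\psi}_{\beta,K}^2\le\frac12\Bigl(\alpha_K^-\nm{w}_K^2
+\frac{\pi^2}{64}\sum_{e\subset K}\frac{\nm{\psi_e}_K^2}{P_e^2m_e}\Bigr).
\]
Summing over $K$ gives \eqref{eq:valid}. The last assertion follows by scaling.
\end{proof}

\begin{example}
Divide a cube into equal subcubes, cut each into the six Kuhn tetrahedra, and
take $\varepsilon=\mu=1$. Then $g_K^2=3(2+\sqrt2)h^{-2}$ and
$P_e^2\le(\pi^{-2}+\frac35)h^2$, so $\kappa_K<10h$ for every degree $r$.
\end{example}

\section{A view toward verified computation}
\label{sec:view}

The results above are stated in exact arithmetic, and we report no numerical
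experiments. A computer-assisted proof would also need verified enclosures of
the element integrals and of the matrix eigenvalues $\nu_j$. The weights are not
sharp, so the threshold $1/(3\kappa^2)$ may require a fine mesh in practice. Any
better bound for the local solvers improves it, with no change to
Theorem~\ref{thm:lower}. Finally, although the guarantee and the weights are
independent of $r$, Theorem~\ref{thm:rate} concerns mesh refinement at fixed
degree. We have not treated convergence as $r\to\infty$, or boundary conditions
that change type along $\partial\Omega$.

\begin{thebibliography}{99}

\bibitem{AFW06} D.~N. Arnold, R.~S. Falk, and R.~Winther, \emph{Finite element
exterior calculus, homological techniques, and applications}, Acta Numer. 15
(2006).

\bibitem{AFW10} D.~N. Arnold, R.~S. Falk, and R.~Winther, \emph{Finite element
exterior calculus: from Hodge theory to numerical stability}, Bull. Amer. Math.
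Soc. 47 (2010).

\bibitem{AFGS} G.~Awanou, M.~Fabien, J.~Guzm\'an, and A.~Stern,
\emph{Hybridization and postprocessing in finite element exterior calculus},
Math. Comp. 92 (2023).

\bibitem{BBB} G.~R. Barrenechea, L.~Boulton, and N.~Boussa\"id, \emph{Finite
element eigenvalue enclosures for the Maxwell operator}, SIAM J. Sci. Comput. 36
(2014).

\bibitem{Beb} M.~Bebendorf, \emph{A note on the Poincar\'e inequality for convex
domains}, Z. Anal. Anwendungen 22 (2003).

\bibitem{Boffi} D.~Boffi, \emph{Finite element approximation of eigenvalue
problems}, Acta Numer. 19 (2010).

\bibitem{BS} D.~Braess and J.~Sch\"oberl, \emph{Equilibrated residual error
estimator for edge elements}, Math. Comp. 77 (2008).

\bibitem{CEP} C.~Carstensen, A.~Ern, and S.~Puttkammer, \emph{Guaranteed lower
bounds on eigenvalues of elliptic operators with a hybrid high-order method},
Numer. Math. 149 (2021).

\bibitem{CG} C.~Carstensen and J.~Gedicke, \emph{Guaranteed lower bounds for
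eigenvalues}, Math. Comp. 83 (2014).

\bibitem{CZZ} C.~Carstensen, Q.~Zhai, and R.~Zhang, \emph{A skeletal finite
element method can compute lower eigenvalue bounds}, SIAM J. Numer. Anal. 58
(2020).

\bibitem{CLV} T.~Chaumont-Frelet, M.~W. Licht, and M.~Vohral\'ik,
\emph{Computable Poincar\'e--Friedrichs constants for the $L^p$ de Rham complex
over convex domains and domains with shellable triangulations}, preprint (2025).

\bibitem{CW} S.~H. Christiansen and R.~Winther, \emph{Smoothed projections in
finite element exterior calculus}, Math. Comp. 77 (2008).

\bibitem{DH} A.~Demlow and A.~N. Hirani, \emph{A posteriori error estimates for
finite element exterior calculus: the de Rham complex}, Found. Comput. Math. 14
(2014).

\bibitem{FW} R.~S. Falk and R.~Winther, \emph{Local bounded cochain
projections}, Math. Comp. 83 (2014).

\bibitem{GO} D.~Gallistl and V.~Olkhovskiy, \emph{Computational lower bounds of
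the Maxwell eigenvalues}, SIAM J. Numer. Anal. 61 (2023).

\bibitem{IL} T.~Iwaniec and A.~Lutoborski, \emph{Integral estimates for null
Lagrangians}, Arch. Rational Mech. Anal. 125 (1993).

\bibitem{LO} X.~Liu and S.~Oishi, \emph{Verified eigenvalue evaluation for the
Laplacian over polygonal domains of arbitrary shape}, SIAM J. Numer. Anal. 51
(2013).

\bibitem{Man} T.~Mantuano, \emph{Discretization of Riemannian manifolds applied
to the Hodge Laplacian}, Amer. J. Math. 130 (2008).

\bibitem{McG} J.~McGowan, \emph{The $p$-spectrum of the Laplacian on compact
hyperbolic three manifolds}, Math. Ann. 297 (1993).

\bibitem{PW} L.~E. Payne and H.~F. Weinberger, \emph{An optimal Poincar\'e
inequality for convex domains}, Arch. Rational Mech. Anal. 5 (1960).

\bibitem{Picard} R.~Picard, \emph{An elementary proof for a compact imbedding
result in generalized electromagnetic theory}, Math. Z. 187 (1984).

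\bibitem{RSX} C.~Reedy, A.~Stern, and Y.~Xue, \emph{HDG methods in finite
element exterior calculus}, arXiv:2609.28995 (2026).

\bibitem{VV} A.~Veeser and R.~Verf\"urth, \emph{Poincar\'e constants for finite
element stars}, IMA J. Numer. Anal. 32 (2012).

\bibitem{VZ} A.~Veeser and P.~Zanotti, \emph{Quasi-optimal nonconforming methods
for symmetric elliptic problems. III}, SIAM J. Numer. Anal. 56 (2018).

\bibitem{Weil} A.~Weil, \emph{Sur les th\'eor\`emes de de Rham}, Comment. Math.
Helv. 26 (1952).

\bibitem{ZM} S.~Zimmermann and U.~Mertins, \emph{Variational bounds to
eigenvalues of self-adjoint eigenvalue problems with arbitrary spectrum}, Z.
Anal. Anwendungen 14 (1995).

\end{thebibliography}

\end{document}
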